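\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cS{\mathcal S}
\def\Var{\operatorname{Var}}
\def\fdd{\overset{\rm f.d.d.}{\longrightarrow}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Limit theorems for functionals of linear processes\\ with arbitrary coefficients and innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
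Let $X_n=\sum_{j\in\Z}a_j\eps_{n-j}$ be a linear process with i.i.d.\ innovations, and let $S_N(K)=\sum_{n=1}^N[K(X_n)-\E K(X_n)]$. We find necessary and sufficient conditions for $S_N(K)/\sqrt N$ to be asymptotically normal for all smooth bounded $K$, with no decay assumption on the coefficients and no tail assumption on the innovations. Under a standard regularity assumption on the innovations, the same conditions govern all bounded or square integrable measurable $K$. For nonnegative coefficients, and for innovations with regularly varying tails of index $\alpha<2$, they reduce to $\E(\sum_j1\wedge|a_j\eps_0|)^2<\infty$. We also prove that the Breuer--Major and Dobrushin--Major--Taqqu theorems hold for linear processes with finite fourth moment under the same covariance hypotheses as in the Gaussian case. The fourth moment is optimal in the former, and both theorems have versions for innovations of infinite variance.
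\end{abstract}

\section{Introduction}

Consider the linear process
\begin{equation}\label{lp}
X_n=\sum_{j\in\Z}a_j\eps_{n-j},\qquad n\in\Z,
\end{equation}
where the innovations $\eps_s$ are independent copies of a nondegenerate random variable $\eps$ with law $\nu$, and infinitely many of the real coefficients $a_j$ are nonzero. We assume only that the series, summed in the order $j=0,1,-1,2,\dots$, converges almost surely. Our subject is the partial sum
\[
S_N(K):=\sum_{n=1}^N\big[K(X_n)-\E K(X_n)\big].
\]
How much is known about it depends on the innovations.
\begin{itemize}
\item If $X$ is Gaussian with covariance $\rho$ and $K$ has Hermite rank $m$, the limit is Brownian when $\sum_n|\rho(n)|^m<\infty$ (Breuer and Major \cite{BM}). It is a Hermite process when $\rho$ is regularly varying with index $-D\in(-1/m,0)$ (Dobrushin and Major \cite{DM}, Taqqu \cite{Taq}). The coefficients matter only through $\rho$.

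\item For non-Gaussian innovations with enough moments, Giraitis \cite{Gir} proved the central limit theorem under the covariance condition for polynomials and certain entire functions. Noncentral limits for such functions are in \cite{AT,Sur82}. Nonsmooth $K$ are handled by the martingale expansion of Ho and Hsing \cite{HH96,HH97}, see also \cite{Wu02}, which needs a causal process and decay conditions on $|a_j|$. The recent Breuer--Major theorem of Kong and Wang \cite{KW} for Poisson noise likewise assumes a power bound on the kernel. With few moments, stable limits can occur even though the variance is finite \cite{Sur04}.

\item For innovations attracted to an $\alpha$-stable law, the central limit theorems of \cite{Hsing,PT03} and \cite[Theorem 1.4]{XXY} require at least
\begin{equation}\label{old}
\sum_j\big(\E[1\wedge a_j^2\eps^2]\big)^{1/2}<\infty,
\end{equation}
which in that setting is the definition of short memory proposed in \cite{SSX}. For coefficients that are regularly varying with index $-\beta$, the region $1<\alpha\beta<2$ was treated in \cite{Hon,KS,LXX,Sur02}, and the critical regions $\beta=1$ and $\alpha\beta=2$ by Xiong, Xu and Yu \cite{XXY}.
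\end{itemize}
Two general questions lie behind these results.

\smallskip
\noindent I. For which linear processes do all the sums $S_N(K)$ obey the central limit theorem at rate $\sqrt N$?

\noindent II. Do the two Gaussian theorems hold for linear processes and measurable $K$ under hypotheses on the covariance alone?

\smallskip
\noindent To our knowledge neither has been settled. We answer both.

Write $\br x=1+|x|$ and fix a growth exponent $p\ge0$. We use the following assumptions.
\begin{enumerate}
\item[({\bf A1})] $K$ is measurable, $[K]^2:=\sup_x\br x^{-2p}\int_x^{x+1}K^2(y)\,dy<\infty$, and $\E|X_0|^{2p}<\infty$.
\item[({\bf A2})] For some $c,\delta>0$, $|\E e^{iu\eps}|\le c\br u^{-\delta}$ for all $u\in\R$, and $\E|\eps|^{2p+\delta}<\infty$.
\end{enumerate}
We call $K$ \emph{smooth} if $K\in C^\infty$ and $K^{(k)}(x)=O(\br x^p)$ for every $k\ge0$. We call $K$ \emph{admissible} if ({\bf A1}) holds and either ({\bf A2}) holds or $K$ is smooth. With $p=0$, assumption ({\bf A1}) covers every bounded and every square integrable function, and the assumptions of \cite{LXX,XXY} imply ours. For admissible $K$ the function $K_\infty(x):=\E K(X_0+x)$ is infinitely differentiable (see Section~\ref{S:1}). As in \cite{HH97}, $K$ has \emph{rank at least $m$} if $K_\infty^{(k)}(0)=0$ for $1\le k<m$. For Gaussian $X$ this is the notion of Hermite rank.

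Since $X$ may have no covariance, we truncate each of its terms. Let $\tau(z)=(-1)\vee z\wedge1$, $b_j=\E\tau(a_j\eps)$ and $\tau_j(x)=\tau(a_jx)-b_j$. The three series theorem, applied after symmetrization, and Fubini's theorem give $\sum_ja_j^2<\infty$ and $\sum_j\E\tau(a_j\eps)^2<\infty$. We may therefore define in $L^2$
\[
Y_n=\sum_j\tau_j(\eps_{n-j}),\qquad Y_n^{(k)}=\sum_{j_1<\dots<j_k}\prod_{i=1}^k\tau_{j_i}(\eps_{n-j_i}),\qquad r(n)=\E Y_0Y_n,
\]
with $Y_n^{(0)}=1$. A second kind of memory comes from the length of time for which one large innovation is felt. Let $\omega(z)=z^2$ for $|z|\le1$ and $\omega(z)=|z|^p$ for $|z|>1$, and put
\[
Q_p(x)=\sum_j\omega(a_jx),\qquad \kappa(n)=\sum_j\E\big[\omega(a_j\eps)\,\omega(a_{j+n}\eps)\big].
\]
Thus $Q_0(x)=\sum_j1\wedge a_j^2x^2$ and $\sum_n\kappa(n)=\E Q_p(\eps)^2$.

\medskip
{\noindent\bf Arbitrary innovations.}\\
For $m\ge1$ set
\[
R_{N,m}:=S_N(K)-\sum_{k=1}^{m-1}K_\infty^{(k)}(0)\sum_{n=1}^NY_n^{(k)} .
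\]
If $K$ has rank at least $m$, then $R_{N,m}=S_N(K)$. Our first result is an expansion that is valid for every linear process.

\begin{theorem}\label{thm1}
Let $K$ be admissible and $m\ge2$. There is a constant $C$ such that for all $N$,
\[
\E R_{N,m}^2\le C\sum_{n,n'=1}^N\big(|r(n-n')|^m+\kappa(n-n')\big).
\]
\end{theorem}

Let $W$ be a standard Brownian motion. For $0<D<1/m$, let $Z^{m,D}$ be the Hermite process of order $m$ and self-similarity index $1-mD/2$, with unit variance at time one.

\begin{theorem}\label{thm2}
Let $K$ be admissible, $m\ge2$ and $\E Q_p(\eps)^2<\infty$.

{\rm(i)} If $\sum_n|r(n)|^m<\infty$, then $\sigma^2=\lim_NN^{-1}\E R_{N,m}^2$ exists, is finite, and
\[
\big\{N^{-1/2}R_{[Nt],m}:t\ge0\big\}\fdd\{\sigma W_t:t\ge0\}.
\]

{\rm(ii)} If $r(n)\sim n^{-D}L(n)$ with $0<D<1/m$ and $L>0$ slowly varying, then
\[
\big\{d_N^{-1}R_{[Nt],m}:t\ge0\big\}\fdd\big\{K_\infty^{(m)}(0)Z_t^{m,D}:t\ge0\big\},\qquad d_N^2=\frac{2N^{2-mD}L(N)^m}{m!\,(1-mD)(2-mD)}.
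\]
\end{theorem}

We say that a sequence of random variables is \emph{asymptotically normal} if it is tight and all its subsequential limits are centered normal laws, possibly degenerate. This allows for the fact that $N^{-1}\Var S_N(K)$ can oscillate, even for Gaussian $X$. The next theorem answers Question I.

\begin{theorem}\label{thm3}
Let $p=0$. Then $S_N(K)/\sqrt N$ is asymptotically normal for every admissible $K$ if and only if the following three conditions hold:
\begin{enumerate}
\item[{\rm(C1)}] $\E\big(\sum_j1\wedge a_j^2\eps^2\big)^2<\infty$;
\item[{\rm(C2)}] $\sum_nr(n)^2<\infty$;
\item[{\rm(C3)}] $N^{-1/2}\sum_{n=1}^NY_n$ is asymptotically normal.
\end{enumerate}
The equivalence remains true if ``asymptotically normal'' is replaced by ``tight'' in both places.
\end{theorem}

\begin{remark}
The sum in (C3) equals $N^{-1/2}\sum_s\sum_{n=1}^N\tau_{n-s}(\eps_s)$. Its terms indexed by $s$ are independent and uniformly negligible, so (C3) is decided by the classical normal convergence criterion. The proof of necessity uses only two smooth bounded functions, namely $K_*$ in \eqref{Kstar} and its derivative.
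\end{remark}

{\noindent\bf Nonnegative coefficients or stable tails.}\\
In the settings of \cite{Hsing,LXX,PT03,XXY} the three conditions merge into one. Let $a_1^*\ge a_2^*\ge\cdots$ be the nonzero values $|a_j|$, with multiplicity, in decreasing order.

\begin{theorem}\label{thm4}
Let $p=0$. If
\begin{equation}\label{new}
\E\Big(\sum_j1\wedge|a_j\eps|\Big)^2<\infty,
\end{equation}
then for every admissible $K$ we have $\{N^{-1/2}S_{[Nt]}(K)\}\fdd\{\sigma W_t\}$, where $\sigma^2=\lim_NN^{-1}\Var S_N(K)$.

Conversely, suppose that either {\rm(a)} all $a_j\ge0$, or {\rm(b)} $\P(|\eps|>x)$ is regularly varying with index $-\alpha\in(-2,0)$. If \eqref{new} fails, then $S_N(K)/\sqrt N$ is not tight for some smooth bounded $K$. In case {\rm(b)}, condition \eqref{new} is equivalent to $\sum_kk\,\P(a_k^*|\eps|>1)<\infty$.
\end{theorem}

\begin{remark}
By Minkowski's inequality \eqref{old} implies \eqref{new}, so Theorem~\ref{thm4} contains \cite[Theorem 1.4]{XXY}. The implication is strict. If $\P(|\eps|>x)\sim x^{-\alpha}$ with $\alpha<2$ and $(a_k^*)^\alpha\sim k^{-2}(\ln k)^{-\theta}$, then \eqref{old} means $\theta>2$ and \eqref{new} means $\theta>1$. In case (b), short memory depends neither on the signs nor on the order of the coefficients.
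\end{remark}

{\noindent\bf Innovations with finite variance.}\\
Let $\rho(n)=\E X_0X_n$. The last theorem answers Question II.

\begin{theorem}\label{thm5}
Let $\E\eps=0$ and $\E\eps^2<\infty$.

{\rm(i)} Suppose $\E\eps^4<\infty$, and let $K$ be admissible of rank at least $m$. If $m\ge2$ and $\sum_n|\rho(n)|^m<\infty$, then $\{N^{-1/2}S_{[Nt]}(K)\}\fdd\{\sigma W_t\}$, where $\sigma^2=\lim_NN^{-1}\Var S_N(K)$. If $m\ge1$ and $\rho(n)\sim n^{-D}L(n)$ with $0<D<1/m$, then $\{d_N^{-1}S_{[Nt]}(K)\}\fdd\{K_\infty^{(m)}(0)Z_t^{m,D}\}$.

{\rm(ii)} Suppose $\E\eps^4<\infty$ and $\E|X_0|^{2p}<\infty$. Then $S_N(K)/\sqrt N$ is asymptotically normal for every admissible $K$ if and only if $\sum_n\rho(n)^2<\infty$ and $\Var(\sum_{n=1}^NX_n)=O(N)$. Both conditions hold if $X$ has a bounded spectral density, and in particular if $\sum_n|\rho(n)|<\infty$.

{\rm(iii)} Suppose $\E\eps^4=\infty$. Then there are a causal linear process with these innovations and a continuous, strictly positive spectral density, and a smooth bounded $K$ of rank two, such that $S_N(K)/\sqrt N$ is not tight.
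\end{theorem}

\begin{remark}
All process limits here are in the sense of finite-dimensional distributions. In the Gaussian case the admissible functions do not exhaust the space $L^2$ of the marginal law, so Theorem~\ref{thm5} extends \cite{BM,DM,Taq} for functions of polynomial growth in the sense of ({\bf A1}). We do not identify the limits when (C1) fails. For regularly varying coefficients these are the subject of \cite{LXX,Sur04,XXY}.
\end{remark}

{\noindent\bf Organization.}
Section~\ref{S:app} sets up the approximation scheme. Theorems~\ref{thm1}--\ref{thm5} are then proved in Sections~\ref{S:1}--\ref{S:5}, one in each section.

\section{Approximation by local variables}\label{S:app}

The expansion of \cite{HH97} reveals the innovations in time order and bounds the resulting terms by their absolute values. This loses the cancellations expressed by a covariance hypothesis. We use instead an operator $\cA$ that treats all innovations symmetrically. It plays the role that the Gaussian divergence operator plays in Nourdin and Nualart's proof of the functional Breuer--Major theorem \cite{NN}, and its basic bound is a form of the Efron--Stein inequality \cite{ES}.

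We assume throughout that $\kappa(0)<\infty$. This is automatic if $p=0$ or $\E Q_p(\eps)^2<\infty$, and without it Theorem~\ref{thm1} is trivial. Put $\psi_j=\E\omega(a_j\eps)$ and $q_j(x)=\omega(a_jx)+\psi_j$. We have $\tau^2\le\omega\le\tau^2+\omega^2$. Also, the variables $\omega(a_j\eps)$ are nondecreasing functions of $|\eps|$, and so they are nonnegatively correlated. Hence
\begin{equation}\label{basic}
\begin{gathered}
\sum_j\psi_j<\infty,\qquad b_j^2+\E\tau_j(\eps)^2\le\psi_j,\qquad \tau_j^2\le2q_j,\\
\sum_j\psi_j\psi_{j+n}\le\sum_j\E\,q_j(\eps)q_{j+n}(\eps)\le4\kappa(n)\le4\kappa(0).
\end{gathered}
\end{equation}
We shall also use the elementary fact that
\begin{equation}\label{l2}
\sup_s\sum_{n=1}^N|u_{n-s}|=o(\sqrt N)\qquad\text{for every }u\in\ell^2(\Z).
\end{equation}

{\noindent\bf The class $\cS$.}\\
Let $L^2$ be the space of square integrable functions of $(\eps_s)_{s\in\Z}$, with norm $\|\cdot\|$. We refer to the indices $s$ as sites. Let $U$ be the shift, so that $X_n=U^nX_0$. For $G\in L^2$ and a finitely supported real sequence $c$, write
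\[
\gamma_G(n)=\E[G\,U^nG],\qquad \Sigma_cG=\sum_nc_nU^nG,\qquad \|G\|_*=\sup\Big\{\|\Sigma_cG\|:\sum_nc_n^2\le1\Big\}.
\]
Then $\|G\|^2\le\|G\|_*^2\le\sum_n|\gamma_G(n)|$. A variable in $L^2$ is \emph{local} if it is centered and depends on finitely many sites. We denote by $\cS$ the closure of the local variables in the norm $\|\cdot\|_*$.

Let $E_s$ integrate out $\eps_s$, and let $E_J=\prod_{s\in J}E_s$. Every $G\in L^2$ has an orthogonal Hoeffding decomposition $G=\sum_AG_A$ over finite sets $A\subset\Z$, where $G_A$ depends only on the sites in $A$ and $E_sG_A=0$ for $s\in A$. Put
\[
\mathcal E(G)=\sum_A|A|\,\|G_A\|^2=\sum_s\|G-E_sG\|^2 .
\]

\begin{lemma}\label{anch}
If $E_JG=0$ for a finite set $J$ and $\mathcal E(G)<\infty$, then $G\in\cS$.
\end{lemma}

\begin{proof}
We have $(\Sigma_cG)_A=\sum_nc_nU^n(G_{A-n})$. A term vanishes unless $A-n$ meets $J$, and this happens for at most $|A||J|$ values of $n$. By the Cauchy--Schwarz inequality, $\|G\|_*^2\le|J|\,\mathcal E(G)$. Apply this bound to $G-\sum_{A\subset[-l,l]}G_A$ and let $l\to\infty$.
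\end{proof}

{\noindent\bf The operators $\cI$ and $\cA$.}\\
For a family $B=(B_s)$ with $E_sB_s=0$ and $\sum_s\|B_s\|^2<\infty$, define
\[
\cI(B)=\sum_{A\ne\emptyset}\frac1{|A|}\sum_{s\in A}(B_s)_A .
\]
If $\mathcal E(G)<\infty$, then $G-\E G=\cI((G-E_sG)_s)$. The Cauchy--Schwarz inequality gives $\|\cI(B)\|^2\le\sum_s\|B_s\|^2$. Since $U^n\cI(B)=\cI((U^nB_{s-n})_s)$, it follows that
\begin{equation}\label{ES}
\|\Sigma_c\cI(B)\|^2\le\sum_s\Big\|\sum_nc_nU^nB_{s-n}\Big\|^2 .
\end{equation}

\begin{lemma}\label{dom}
Suppose that $E_sB_s=0$ and $\E[B_s^2\mid\eps_s]\le g_{-s}(\eps_s)^2$, where $g_j\ge0$ and $\sum_j\E g_j(\eps)^2<\infty$. Then
\[
\|\Sigma_c\cI(B)\|^2\le\sum_{n,n'}|c_nc_{n'}|\sum_j\E\,g_j(\eps)g_{j+n-n'}(\eps).
\]
If moreover $\E(\sum_jg_j(\eps))^2<\infty$, then $\cI(B)\in\cS$.
\end{lemma}

\begin{proof}
By Minkowski's inequality conditionally on $\eps_s$, the $s$-th term in \eqref{ES} is at most $\E(\sum_n|c_n|g_{n-s}(\eps))^2$. This proves the inequality. It shows that the contribution of $(B_s)_{|s|>l}$ to $\cI(B)$ has $\|\cdot\|_*$-norm at most $\|\sum_{|j|>l}g_j(\eps)\|$, which tends to zero under the additional hypothesis. A single $B_s$ contributes a variable $G$ with $E_sG=0$ and $\mathcal E(G)\le\|B_s\|^2$, and this lies in $\cS$ by Lemma~\ref{anch}.
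\end{proof}

Call $F\in L^2$ \emph{additive} if $F=\sum_jf_j(\eps_{-j})$ with $\E f_j(\eps)=0$. In that case $F=\cI((f_{-s}(\eps_s))_s)$, and so
\begin{equation}\label{add}
\E\Big(\sum_j|f_j(\eps)|\Big)^2<\infty\quad\Longrightarrow\quad F\in\cS .
\end{equation}
For additive $F$ and any $G\in L^2$, define
\[
\cA_FG=\cI\big((f_{-s}(\eps_s)E_sG)_s\big),\qquad \cA=\cA_{Y_0}.
\]
Since $\sum_s\tau_{-s}(\eps_s)E_sY_0^{(k-1)}=kY_0^{(k)}$, we have $\cA^k1=Y_0^{(k)}$.

\begin{proposition}\label{dec}
{\rm(i)} Let $(\pi_n)$ be the termwise product of $k$ independent copies of the sequence $(Y_n)$, all independent of $(\eps_s)$. For $G\in L^2$,
\[
\|\Sigma_c\cA^kG\|^2\le\E\Big(\sum_nc_n\pi_nU^nG\Big)^2=\sum_{n,n'}c_nc_{n'}\,r(n-n')^k\,\gamma_G(n-n').
\]
{\rm(ii)} $\cA\cS\subset\cS$.\\
{\rm(iii)} If $\sum_n|r(n)|^m<\infty$, then $\cA^mG\in\cS$ for every centered $G\in L^2$.\\
{\rm(iv)} If $\sum_nr(n)^2<\infty$, then $Y_0^{(2)}\in\cS$.
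\end{proposition}

\begin{proof}
By \eqref{ES}, and because $E_s$ is a contraction,
\begin{equation}\label{dec1}
\|\Sigma_c\cA_FG\|^2\le\sum_s\int\Big\|E_s\sum_nc_nf_{n-s}(x)U^nG\Big\|^2\nu(dx)\le\sum_{n,n'}c_nc_{n'}\gamma_F(n-n')\gamma_G(n-n').
\end{equation}
The right side equals $\E(\sum_nc_nF_n'U^nG)^2$, where $(F_n')$ is an independent copy of $(U^nF)$. Conditioning on this copy and iterating gives (i). It also gives $\|\cA_FG\|_*\le\|F\|\,\|G\|_*$. If $F$ and $G$ are local, so is $\cA_FG$. Approximating $Y_0$ in $L^2$ by its finite partial sums, we obtain (ii). By (i), $\|\cA^mG\|_*^2\le\|G\|^2\sum_n|r(n)|^m$. Local variables are dense among the centered elements of $L^2$, so (iii) follows from (ii).

For (iv), consider the $L^2(\nu)$-valued function $\hat\tau(t)=\sum_je^{ijt}\tau_j$ on the circle. Its squared norm has Fourier coefficients $r(n)$. Thus $\hat\tau\in L^4$, and its Fej\'er means converge to it in $L^4$. With $F_l=\sum_j(1-|j|/l)_+\tau_j(\eps_{-j})$, this says that $\gamma_{Y_0-F_l}\to0$ in $\ell^2$ and that $\gamma_{F_l}$ is bounded in $\ell^2$. By \eqref{dec1}, $\|\cA_FG\|_*^2\le\|\gamma_F\|_{\ell^2}\|\gamma_G\|_{\ell^2}$. Therefore
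\[
Y_0^{(2)}-\cA_{F_l}F_l=\cA_{Y_0-F_l}Y_0+\cA_{F_l}(Y_0-F_l)
\]
tends to zero in $\|\cdot\|_*$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S:1}

The first lemma is a one-step expansion for differentiable functions.

\begin{lemma}\label{step}
Let $\E|X_0|^{2p}<\infty$, and let $K\in C^2$ with $K,K',K''=O(\br x^p)$. Then $\mathcal E(K(X_0))<\infty$ and
\[
K(X_0)=\E K(X_0)+\cA K'(X_0)+\cH K,
\]
where $\cH K=\cI(H)$ for a family with $E_sH_s=0$ and $\E[H_s^2\mid\eps_s]\le Cq_{-s}(\eps_s)^2$.
\end{lemma}

\begin{proof}
Fix $s$, put $j=-s$, and let $V=X_0-a_j\eps_s+b_j$. Then $V$ is independent of $\eps_s$, and $\E\br V^{2p}$ is bounded uniformly in $s$. We claim that
\begin{align}
|K(X_0)-K(V)-\tau_j(\eps_s)K'(V)|&\le C\br V^pq_j(\eps_s),\label{tay1}\\
|K'(X_0)-K'(V)|&\le C\br V^p\big(|\tau_j(\eps_s)|+q_j(\eps_s)\big).\label{tay2}
\end{align}
If $|a_j\eps_s|\le1$, then $X_0-V=\tau_j(\eps_s)$, and both bounds follow from Taylor's formula and \eqref{basic}. Otherwise each term on the left is at most $C\br V^p|a_j\eps_s|^p\le C\br V^pq_j(\eps_s)$.

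Set $H_s=(1-E_s)K(X_0)-\tau_j(\eps_s)E_sK'(X_0)$. Since $\E q_j(\eps)=2\psi_j\le2q_j$, \eqref{tay1} gives
\[
|(1-E_s)K(X_0)-\tau_j(\eps_s)K'(V)|\le C\br V^pq_j(\eps_s).
\]
By \eqref{tay2}, $|E_sK'(X_0)-K'(V)|\le C\br V^p\psi_j^{1/2}$. As $|\tau_j|\psi_j^{1/2}\le2q_j$, we get $|H_s|\le C\br V^pq_j(\eps_s)$. Together with \eqref{basic} this shows that $\mathcal E(K(X_0))<\infty$. The identity follows by applying $\cI$ to the family $((1-E_s)K(X_0))_s$.
\end{proof}

The next two lemmas will reduce measurable functions to differentiable ones.

\begin{lemma}\label{smooth}
Let $d\in\{1,2\}$ and $M\ge0$. There is $M'=M'(M,p,\delta)$ with the following property. If a random vector $\xi$ in $\R^d$ satisfies $\E\br\xi^{2p+\delta}\le C_0$ and $|\E e^{iu\cdot\xi}|\le C_0\br u^{-M'}$, then its density $f$ satisfies
\[
\sum_{z\in\Z^d}\br z^{2p}\sup_{z+[0,1]^d}|\partial^\beta f|\le C(C_0,M,p,\delta)\qquad\text{for }|\beta|\le M.
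\]
\end{lemma}

\begin{proof}
Let $f=\sum_{k\ge0}f_k$ be a Littlewood--Paley decomposition, where $f_k$ has frequencies $\br u\asymp2^k$. The two hypotheses give
\[
\int\br x^{2p+\delta}|\partial^\beta f_k|\le C2^{k|\beta|},\qquad \|\partial^\beta f_k\|_\infty\le C2^{k(|\beta|+d-M')}.
\]
Splitting at $|x|=R\ge1$, we obtain $\int\br x^{2p}|\partial^\beta f_k|\le C2^{k|\beta|}(R^{2p+d}2^{k(d-M')}+R^{-\delta})$. For $|\beta|\le M+d$, $R=2^{k(M+d+1)/\delta}$ and $M'$ large, this is at most $C2^{-k}$. Sum over $k$, and use that the supremum of a function on a unit cube is bounded by the sum of the integrals over that cube of the moduli of its derivatives of order at most $d$.
\end{proof}

Assume ({\bf A1}) and ({\bf A2}). The lemma applies to $\xi=\sum_{|j|\le l}a_j\eps_{-j}$ once $l$ is large. Hence $\E K(x+\xi)^2\le C[K]^2\br x^{2p}$, and $x\mapsto\E K(x+\xi)$ has any prescribed number of continuous derivatives, all $O(\br x^p)$. In particular $K(X_0)\in L^2$ and $K_\infty\in C^\infty$.

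\begin{lemma}\label{rough}
Under {\rm({\bf A1})} and {\rm({\bf A2})}, $G:=(1-E_J)K(X_0)\in\cS$ for every finite $J\subset\Z$.
\end{lemma}

\begin{proof}
{\bf Step 1} We bound $\gamma_G(n)$ for large $|n|$. Choose a large finite set $J'$, disjoint from $J$, with $a_{-s}\ne0$ for $s\in J'$. For large $|n|$ the sets $J$, $J'$, $J+n$ and $J'+n$ are disjoint. Let $(\xi_0,\xi_n)$ be the contribution of the sites in $J'\cup(J'+n)$ to $(X_0,X_n)$. With $\phi_\eps(u)=\E e^{iu\eps}$, its characteristic function is
\[
\prod_{s\in J'}\phi_\eps(ua_{-s}+va_{n-s})\,\phi_\eps(ua_{-n-s}+va_{-s}).
\]
Since $a_{\pm n-s}\to0$, this is $O((1+|u|+|v|)^{-\delta|J'|})$ uniformly in large $|n|$: use the first factors if $|u|\ge|v|$ and the second ones otherwise. By Lemma~\ref{smooth}, the function $\Psi(x,y)=\E[K(x+\xi_0)K(y+\xi_n)]$ and its derivatives of order at most two are bounded by $C[K]^2\br x^p\br y^p$. With $\chi=|\tau|+\omega$, it follows that
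\begin{equation}\label{mixed}
|\Psi(x+u,y+v)-\Psi(x+u,y)-\Psi(x,y+v)+\Psi(x,y)|\le C[K]^2\br x^p\chi(u)\br y^p\chi(v).
\end{equation}

The orthogonal projections $E_J$ and $E_{J+n}$ commute, so
\[
\gamma_G(n)=\E\big[(1-E_{J+n})K(X_0)\cdot(1-E_J)K(X_n)\big].
\]
Let $\eta_0$ be the contribution of $J+n$ to $X_0$, let $\eta_n$ be that of $J$ to $X_n$, and let $\eta_0',\eta_n'$ be independent copies of them. With $x=X_0-\xi_0-\eta_0$ and $y=X_n-\xi_n-\eta_n$,
\[
\gamma_G(n)=\E\big[\Psi(x+\eta_0,y+\eta_n)-\Psi(x+\eta_0',y+\eta_n)-\Psi(x+\eta_0,y+\eta_n')+\Psi(x+\eta_0',y+\eta_n')\big].
\]
The integrand is a signed sum of four differences as in \eqref{mixed}. Now $x$ is independent of $(\eta_0,\eta_0')$, $y$ is independent of $(\eta_n,\eta_n')$, and $\E\br x^{2p}+\E\br y^{2p}\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cov}
|\gamma_G(n)|\le C[K]^2\|\chi(\eta_0)\|\,\|\chi(\eta_n)\|\le C[K]^2\sum_{s\in J}\E\big[\chi(a_{-n-s}\eps)^2+\chi(a_{n-s}\eps)^2\big].
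\end{equation}
The right side is summable in $n$ by \eqref{basic}. Neither $C$ nor the range of $n$ depends on $K$.

\noindent
{\bf Step 2} Let $K_t$, $0<t\le1$, be the convolution of $K$ with a compactly supported mollifier of width $t$. Then $K_t$ is smooth, $[K_t]\le C[K]$, and $K_t\to K$ locally in $L^2(\R)$ as $t\to0$. By Lemma~\ref{smooth} and dominated convergence, $K_t(X_0)\to K(X_0)$ in $L^2$. By Lemmas~\ref{anch} and \ref{step}, $G_t=(1-E_J)K_t(X_0)\in\cS$. Finally, \eqref{cov} applied to $K-K_t$ and dominated convergence give $\|G-G_t\|_*^2\le\sum_n|\gamma_{G-G_t}(n)|\to0$.
\end{proof}

Put $G_m=K(X_0)-\sum_{k=0}^{m-1}K_\infty^{(k)}(0)Y_0^{(k)}$, so that $R_{N,m}=\sum_{n=1}^NU^nG_m$. We prove the following proposition together with the theorem.

\begin{proposition}\label{inS}
Let $K$ be admissible, $m\ge2$, $\E Q_p(\eps)^2<\infty$ and $\sum_n|r(n)|^m<\infty$. Then $G_{m+1}\in\cS$. If $m=2$, then also $G_2\in\cS$.
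\end{proposition}

\noindent
{\bf Proof of Theorem \ref{thm1} and Proposition \ref{inS}}:
Suppose first that $K\in C^{m+1}$ and that its derivatives of order $0,\dots,m+1$ are $O(\br x^p)$. Applying Lemma~\ref{step} to $K,K',\dots,K^{(m-1)}$ in turn gives
\begin{equation}\label{exp}
G_m=\sum_{k=0}^{m-1}\cA^k\cH K^{(k)}+\cA^mK^{(m)}(X_0).
\end{equation}
Let $c$ be the indicator of $\{1,\dots,N\}$. By Proposition~\ref{dec}(i), Lemma~\ref{dom} conditionally on $(\pi_n)$, and \eqref{basic},
\[
\|\Sigma_c\cA^k\cH K^{(k)}\|^2\le C\sum_{n,n'=1}^N\E|\pi_n\pi_{n'}|\,\kappa(n-n')\le C\sum_{n,n'=1}^N\kappa(n-n').
\]
Proposition~\ref{dec}(i) also gives $\|\Sigma_c\cA^mK^{(m)}(X_0)\|^2\le\|K^{(m)}(X_0)\|^2\sum_{n,n'=1}^N|r(n-n')|^m$. This proves the bound of the theorem. To obtain $G_{m+1}$, replace $K^{(m)}(X_0)$ in \eqref{exp} by $K^{(m)}(X_0)-K_\infty^{(m)}(0)$, which is centered. Under the hypotheses of the proposition, every term then lies in $\cS$ by Lemma~\ref{dom} and Proposition~\ref{dec}(ii),(iii).

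Now assume ({\bf A1}) and ({\bf A2}). Take $J=\{-l,\dots,l\}$ so large that $\bar K(x)=\E K(x+\sum_{j\in J}a_j\eps_{-j})$ satisfies the differentiability assumption above. Let bars denote quantities for the linear process with coefficients $a_j1_{\{j\notin J\}}$ and the function $\bar K$. Then $\bar K_\infty=K_\infty$, $E_JK(X_0)=\bar K(\bar X_0)$ and $E_JY_0^{(k)}=\bar Y_0^{(k)}$. Hence $E_JG_k=\bar G_k$ for $k=m,m+1$. By Lemmas~\ref{anch} and \ref{rough}, $G_k-\bar G_k=(1-E_J)G_k\in\cS$. Moreover $\bar\kappa\le\kappa$, and
\[
|r(n)-\bar r(n)|\le C\sum_{j\in J}\big(\psi_{j+n}^{1/2}+\psi_{j-n}^{1/2}\big),
\]
so $r-\bar r\in\ell^2\subset\ell^m$. Both assertions therefore pass from $(\bar K,\bar X)$ to $(K,X)$. In the theorem, the additional $O(N)$ terms are absorbed by $N\kappa(0)$, as $\kappa(0)>0$. The last assertion of the proposition follows from Proposition~\ref{dec}(iv). \qed

\section{Proof of Theorem \ref{thm2}}\label{S:2}

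In this section $\E Q_p(\eps)^2=\sum_n\kappa(n)<\infty$ and $m\ge2$. We compare $Y^{(m)}$ with a Gaussian model by Lindeberg's replacement method for multilinear forms \cite{MOO,NPR,Rot}. The usual hypercontractivity assumption is not available for the infinite vectors $(\tau_j(\eps))_j$. Lemma~\ref{four} takes its place.

Fix bounded functions $g_1,\dots,g_d$ with $\E g_i(\eps)=0$. Let $\xi_s$ be the family consisting of $\xi_{s,j}=\tau_j(\eps_s)$, $j\in\Z$, and of $g_1(\eps_s),\dots,g_d(\eps_s)$. Let $\tilde\xi_s$, $s\in\Z$, be independent centered Gaussian families with the same covariance, independent of $(\eps_s)$. A \emph{hybrid} is a sequence $\zeta=(\zeta_s)$ obtained by choosing, for each $s$, either $\xi_s$ or $\tilde\xi_s$. A form that is affine in each $\xi_s$, such as $Y_n^{(k)}$, can be evaluated at any hybrid, and its second moment does not depend on the hybrid. A tilde denotes evaluation at $(\tilde\xi_s)$. In particular, $\tilde Y$ is a stationary Gaussian sequence with covariance $r$.

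\begin{lemma}\label{four}
For $k\ge1$ there is $C$ such that for all hybrids $\zeta$, all $N$ and all real $c_1,\dots,c_N$,
\[
\Big\|\sum_{n=1}^Nc_nY_n^{(k)}(\zeta)\Big\|_{L^4}^2\le C\sum_{n=1}^Nc_n^2\sum_{|n|<N}\big(|r(n)|^k+\kappa(n)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\zeta'$ be an independent copy of $\zeta$, and put $z_{n,s}=\zeta_{s,n-s}-\zeta'_{s,n-s}$ and $\hat r_{n,n'}=\sum_sz_{n,s}z_{n',s}$. By Jensen's inequality we may replace $\zeta$ by $\zeta-\zeta'$. By symmetry we may then multiply each $\zeta_s-\zeta_s'$ by an independent random sign. Bonami's inequality \cite{Bon} states that $\|f\|_{L^4}^2\le3^k\|f\|^2$ for a polynomial $f$ of degree $k$ in independent signs. It bounds the left side by
\[
3^k\Big\|\sum_{s_1,\dots,s_k\in\Z}\Big(\sum_nc_nz_{n,s_1}\cdots z_{n,s_k}\Big)^2\Big\|=3^k\Big\|\sum_{n,n'}c_nc_{n'}\hat r_{n,n'}^{\,k}\Big\|.
\]
Here $\hat r_{n,n'}$ is a sum of independent variables, and its mean is $2r(n-n')$. For each fixed $i\ge1$,
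\[
\sum_s\E|z_{n,s}z_{n',s}|^{2i}\le C\kappa(n-n')
\]
by \eqref{basic}. Indeed, at non-Gaussian sites we use $|\tau_j|\le2$ and $\tau_j^2\le2q_j$, and at Gaussian sites the moment is at most $C(\psi_{n-s}\psi_{n'-s})^i$. Since $\kappa$ is bounded, Rosenthal's inequality gives $\E|\hat r_{n,n'}-2r(n-n')|^{2k}\le C\kappa(n-n')$. Hence $\|\hat r_{n,n'}^{\,k}\|\le C(|r(n-n')|^k+\kappa(n-n')^{1/2})$, and the lemma follows.
\end{proof}

Let $P$ be a finite linear combination of products $\prod_{s\in A}g_{i_s}(\eps_s)$ over finite nonempty sets $A$. As the functions $g_i$ vary, such variables are dense in $\cS$, because $\|\cdot\|$ and $\|\cdot\|_*$ are equivalent on local variables with a fixed set of sites. Put $V_N=N\sum_{|n|<N}|r(n)|^m$, and note that $V_N\ge r(0)^mN$ with $r(0)>0$.

\begin{proposition}\label{inv}
Let $\lambda\in\R$, $|c_{N,n}|\le1$, and $T_N=V_N^{-1/2}\sum_{n=1}^Nc_{N,n}(\lambda Y_n^{(m)}+U^nP)$. Then $\E e^{itT_N}-\E e^{it\tilde T_N}\to0$ for every $t\in\R$.
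\end{proposition}

\begin{proof}
For a hybrid $\zeta$, let $B_s$ be the sum of the terms of $T_N(\zeta)$ that contain the site $s$. It is linear in $\zeta_s$, and $T_N(\zeta)-B_s$ does not depend on $\zeta_s$. By Proposition~\ref{dec}(i), $\E T_N^2\le C$. Since the degree of $T_N$ is bounded, $\sum_s\E B_s^2\le C$. Let $\beta_s$ be the supremum of $\E B_s^4$ over all hybrids.

Replace $\xi_s$ by $\tilde\xi_s$ one site at a time. The resulting variables converge to $\tilde T_N$ in $L^2$. At each step the first two moments of $B_s$, conditionally on the other sites, are unchanged. Taylor's formula gives
\[
|\E e^{itT_N}-\E e^{it\tilde T_N}|\le|t|^3\sum_s(\beta_s\E B_s^2)^{1/2}\le C|t|^3\Big(\sum_s\beta_s\Big)^{1/2}.
\]
The part of $V_N^{1/2}B_s$ that comes from $P$ is bounded in $L^4$ and vanishes for all but $O(N)$ sites. The other part is $\lambda\sum_nc_{N,n}\zeta_{s,n-s}E_sY_n^{(m-1)}(\zeta)$. Condition on $\zeta_s$, use that $E_s$ contracts $L^4$, and apply Lemma~\ref{four}. The fourth moment of this part is then at most
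\[
C\Lambda_N^2\,\E\Big(\sum_{n=1}^N\zeta_{s,n-s}^2\Big)^2\le C\Lambda_N^2\,\E\Big(\sum_{n=1}^Nq_{n-s}(\eps)\Big)^2,\qquad \Lambda_N:=\sum_{|n|<N}\big(|r(n)|^{m/2}+\kappa(n)^{1/2}\big),
\]
where we used $m-1\ge m/2$. Summing over $s$ with \eqref{basic}, we get $\sum_s\beta_s\le CN\Lambda_N^2/V_N^2$. If $V_N/N\to\infty$, this tends to zero because $\Lambda_N^2\le CV_N$. Otherwise the summands of $\Lambda_N$ form a sequence in $\ell^2$, so $\Lambda_N^2=o(N)$ by \eqref{l2}, and the bound again tends to zero.
\end{proof}

We use $U$ and $\|\cdot\|_*$ also in the Gaussian model, and we write $\wick{\tilde Y_n^m}$ for the Wick power.

\begin{lemma}\label{diag}
The variable $\wick{\tilde Y_0^m}-m!\,\tilde Y_0^{(m)}$ is a limit in $\|\cdot\|_*$ of local elements of the $m$-th Wiener chaos.
\end{lemma}

\begin{proof}
Let $\mathfrak H=\bigoplus_s\mathfrak H_s$, where $\mathfrak H_s$ is the closed span of $\tilde\xi_s$, and let $I_m$ be the multiple Wiener integral on $\mathfrak H^{\otimes m}$. Let $\Pi_{ii'}$ be the projection onto the sum of the spaces $\mathfrak H_{s_1}\otimes\dots\otimes\mathfrak H_{s_m}$ with $s_i=s_{i'}$, and let $\Pi$ be the projection onto the sum of those with some repeated index. These projections commute with $U$, and $\Pi\le\sum_{i<i'}\Pi_{ii'}$. The variable in question is $I_m(\Pi\tilde Y_0^{\otimes m})$.

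For $v=v_1\otimes\dots\otimes v_m$ put $e_s=\|v_{1,s}\|\,\|v_{2,s}\|$, where $v_{i,s}$ is the component of $v_i$ in $\mathfrak H_s$. Then
\[
\sum_n|(\Pi_{12}v,U^nv)|\le\sum_{n,s}e_se_{s-n}\prod_{i>2}\|v_i\|^2\le\prod_{i=1}^m\|v_i\|^2,
\]
and the same holds for the other pairs. Thus $\|I_m(\Pi v)\|_*\le C\prod_i\|v_i\|$. By multilinearity, it remains to approximate $\tilde Y_0$ in $\mathfrak H$ by its restrictions to finitely many sites.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm2}}:
(i) Say that $F$ has the \emph{Brownian property} if, for some $\sigma\ge0$ and every compactly supported step function $c$, the sum $N^{-1/2}\sum_nc(n/N)U^nF$ converges to $N(0,\sigma^2\int c^2)$ in law and with second moments. This property is preserved under limits in $\|\cdot\|_*$. We must prove it for $G_m=\lambda Y_0^{(m)}+G_{m+1}$, where $\lambda=K_\infty^{(m)}(0)$. By Proposition~\ref{inS} we may replace $G_{m+1}$ by a variable $P$ as above. By Proposition~\ref{inv} we may pass to the Gaussian model. By Lemma~\ref{diag} it then suffices to treat
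\[
F=\frac\lambda{m!}\wick{\tilde Y_0^m}+P',
\]
where $P'$ is centered, lies in a finite sum of Wiener chaoses, and depends only on the sites $|s|\le l$ for some $l$.

The covariance $\gamma_F$ is absolutely summable, because $r\in\ell^m$ and $|\E[P'\,\wick{\tilde Y_n^m}]|\le C(\sum_{|s|\le l}\psi_{n-s})^{m/2}$. This gives the convergence of second moments. On each interval where $c$ is constant, the normalized sum of $\wick{\tilde Y_n^m}$ has a normal limit by the Breuer--Major theorem \cite{BM}. So does the normalized sum of each chaos component of $U^nP'$, by finite dependence. The Peccati--Tudor theorem \cite{PT05} states that a vector of multiple integrals of fixed orders, with convergent covariances and normal limits for its components, has a Gaussian limit. Hence $F$ has the Brownian property.

(ii) Here $V_N\asymp d_N^2$, $V_N/N\to\infty$ and $r(n)\to0$. Theorem~\ref{thm1} gives $\E R_{N,m+1}^2=o(d_N^2)$. So we may replace $R_{[Nt],m}$ by $\lambda\sum_{n=1}^{[Nt]}Y_n^{(m)}$. By Proposition~\ref{inv} and Lemma~\ref{diag}, we may replace this in turn by $(\lambda/m!)\sum_{n=1}^{[Nt]}\wick{\tilde Y_n^m}$. After division by $d_N$, the last process converges to $\lambda Z_t^{m,D}$ by \cite{DM,Taq}. \qed

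\medskip
By the central limit theorem for finitely dependent sequences, every $G\in\cS$ has the Brownian property. This holds with no assumption on $r$ or $\kappa$, and we use it below.

\section{Proof of Theorem \ref{thm3}}\label{S:3}

Sufficiency will follow from Proposition~\ref{inS} and the next lemma.

\begin{lemma}\label{joint}
Let $F$ be additive and $G\in\cS$. Then $N^{-1/2}\sum_{n=1}^NU^n(F+G)$ is asymptotically normal if and only if $N^{-1/2}\sum_{n=1}^NU^nF$ is. The same is true of tightness.
\end{lemma}

\begin{proof}
The claim on tightness is clear. Let $(T,R)$ be a subsequential limit of $N^{-1/2}\sum_{n=1}^N(U^nF,U^nG)$. Then $R$ is centered normal. We show that $(T,R)$ is infinitely divisible. Replace $G$ by a local $G'$, divide $\Z$ into blocks of length $l$, and discard the terms $U^nG'$ whose sites do not lie in one block. The error in $L^2$ is at most $\|G-G'\|_*+C_{G'}l^{-1/2}+o(1)$. What remains is a sum of independent vectors, one for each block, and these are uniformly negligible by \eqref{l2}. Its subsequential limits are infinitely divisible. Infinite divisibility is preserved under weak limits, which proves the claim.

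If $T$ or $T+R$ is centered normal, then two linearly independent linear functionals of $(T,R)$ are centered normal. The L\'evy measure of $(T,R)$ is carried by the kernel of each, so it vanishes. Hence $(T,R)$ is centered Gaussian.
\end{proof}

We turn to necessity, with $p=0$. A large variance does not by itself contradict tightness. We therefore change about $\sqrt N$ innovations in such a way that their joint law stays contiguous to the original one, in the spirit of Le Cam's theory \cite{LY}, and we compute the resulting displacement of $S_N(K)$.

Let $\phi$ be the characteristic function of $X_0$, and choose $u_0>0$ such that $\phi\ne0$ on $[0,u_0]$. Define the smooth bounded function
\begin{equation}\label{Kstar}
K_*(x)=\frac1{u_0}\int_0^{u_0}\operatorname{Re}\frac{e^{iux}}{\phi(u)}\,du,\qquad\text{so that}\qquad (K_*)_\infty(y)=\frac{\sin u_0y}{u_0y}.
\end{equation}
Then $\E K_*'(X_0)=0$, $\E K_*''(X_0)=-u_0^2/3$, and $1-(K_*)_\infty(y)\asymp1\wedge y^2$ on $\R$. Also put
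\[
w(t)=\Big(\frac{\sin(t/4)}{t/4}\Big)^2,\qquad \bar a_N(t)=\sum_ja_j\,w\Big(\frac{t-j}N\Big),\qquad \mu_N=\sup_{t\in\R}|\bar a_N(t)|.
\]
Since $a\in\ell^2$, we have $\mu_N=o(\sqrt N)$. The function $w$ is the characteristic function of a probability density on $[-\frac12,\frac12]$. So $\bar a_N$ has exponential type at most $1/(2N)$, and Bernstein's inequality gives
\begin{equation}\label{bern}
\sup_t|\bar a_N'(t)|\le\frac{\mu_N}{2N}.
\end{equation}

\begin{proposition}\label{nec}
{\rm(i)} If $S_N(K_*')/\sqrt N$ is tight, then $\sup_N\mu_N<\infty$.\\
{\rm(ii)} If $\sup_N\mu_N<\infty$ and $S_N(K_*)/\sqrt N$ is tight, then $\E Q_0(\eps)^2<\infty$.
\end{proposition}

\begin{proof}
Let $K=K_*'$ in (i) and $K=K_*$ in (ii). We use the ergodic theorem in the following form, which is obtained by summation by parts. If $G\in L^2$ is centered and the weights $c_{N,n}$ are bounded with increments $O(1/N)$, then $N^{-1}\sum_{n=1}^Nc_{N,n}U^nG\to0$ in probability.

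\smallskip
\noindent
{\bf Step 1} We construct the perturbation. Let $h$ be a bounded function with compact support, $\int h\,d\nu=0$ and $\int h^2d\nu=1$. Let $z=z_N$ be an integer, and put $w_s=N^{-1/2}w((s+z)/N)$. Take $N$ large. Independently at each site, with conditional probability $w_sh^-(\eps_s)$, replace $\eps_s$ by a fresh sample from the probability measure proportional to $h^+\nu$. The new variables $\eps_s'$ are independent with laws $(1+w_sh)\nu$, and only finitely many of them differ from the old ones.

The density of the law of $(\eps_s')$ with respect to that of $(\eps_s)$ has second moment $\prod_s(1+w_s^2)$, which is bounded by an absolute constant. Put $\theta_s=\eps_s'-\eps_s$ and $\Theta_n=\sum_sa_{n-s}\theta_s$. By tightness and the Cauchy--Schwarz inequality there is a constant $M_0$, \emph{independent of $h$ and $z$}, such that for large $N$,
\begin{equation}\label{contig}
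\P\big(|\Delta_N|>M_0\sqrt N\big)\le\frac1{10},\qquad \Delta_N:=\sum_{n=1}^N\big[K(X_n+\Theta_n)-K(X_n)\big].
\end{equation}
All other constants in Steps 1--3 may depend on $h$.

Let $\mathcal F=\sigma(\eps_s:s\in\Z)$. The $\theta_s$ are uniformly bounded, $\P(\theta_s\ne0\mid\mathcal F)\le Cw_s$, and $\E[\theta_s\mid\mathcal F]=w_sg(\eps_s)$ for a bounded function $g$ with mean $\bar g=\int xh(x)\,\nu(dx)$. With $\Xi(x,y)=K(x+y)-K(x)-K'(x)y$, write $\Delta_N=\mathrm I_0+\mathrm I_1+\mathrm I_2+\mathrm I_3$, where
\begin{align*}
\mathrm I_0&=\sum_s\big(\theta_s-w_sg(\eps_s)\big)\sum_{n=1}^NK'(X_n)a_{n-s},&
\mathrm I_1&=\frac{\bar g}{\sqrt N}\sum_{n=1}^NK'(X_n)\,\bar a_N(n+z),\\
\mathrm I_2&=\sum_{n=1}^NK'(X_n)\sum_sa_{n-s}w_s\big(g(\eps_s)-\bar g\big),&
\mathrm I_3&=\sum_{n=1}^N\Xi(X_n,\Theta_n).
\end{align*}
We have $w_s\le N^{-1/2}$, $\Var\Theta_n\le CN^{-1/2}$ and $|\E\Theta_n|\le C\mu_NN^{-1/2}$. Hence
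\begin{equation}\label{I23}
\E|\mathrm I_2|\le C\sqrt N,\qquad \E|\mathrm I_3|\le C(\sqrt N+\mu_N^2).
\end{equation}

Given $\mathcal F$, the term $\mathrm I_0$ is a sum of independent centered variables, which are uniformly $o(\sqrt N)$ by \eqref{l2}. So for large $N$, each of the events $\{\pm\mathrm I_0\ge-\sqrt N\}$ has probability at least $1/3$. This follows from Cantelli's inequality where the conditional variance is at most $N$, and from the Berry--Esseen theorem elsewhere. Together with \eqref{contig}, it gives, for either sign and all large $N$,
\begin{equation}\label{key}
\P\big(\pm\Gamma_N>(M_0+1)\sqrt N\big)\le\frac23+\frac1{10}<1,\qquad \Gamma_N:=\mathrm I_1+\mathrm I_2+\mathrm I_3 .
\end{equation}

\noindent
{\bf Step 2} We prove (i). Suppose that $\mu_N\to\infty$ along a subsequence. As $\eps$ is nondegenerate, we can fix $h$ with $\bar g\ne0$. By \eqref{bern} we can choose $z$ with $|\bar a_N(z)|\ge3\mu_N/4$. Then the numbers $\bar a_N(n+z)$, $1\le n\le N$, have a common sign and modulus at least $\mu_N/4$. Since $\E K'(X_0)=-u_0^2/3$, the ergodic theorem shows that $\mathrm I_1/(\mu_N\sqrt N)$ converges in probability to a nonzero constant along a further subsequence. By \eqref{I23} and $\mu_N=o(\sqrt N)$, the same is true of $\Gamma_N/(\mu_N\sqrt N)$. This contradicts \eqref{key}.

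\smallskip
\noindent
{\bf Step 3} In case (ii) take $z=0$. We find the limit of $\Gamma_N/\sqrt N$. Let a superscript $l$ indicate that the coefficients multiplying the $\theta_s$ are replaced by $a_j1_{\{|j|\le l\}}$, while $X_n$ is left unchanged. Put $t_l^2=\sum_{|j|>l}a_j^2$.

Since $\E K'(X_0)=0$ and $\mu_N$ is bounded, $\mathrm I_1$ and $\mathrm I_1^l$ are $o_{\P}(\sqrt N)$ by \eqref{bern} and the ergodic theorem. So is $\mathrm I_0^l$, whose variance is at most $C_l\sum_sw_s\le C_l\sqrt N$. Next, $\E|\mathrm I_2-\mathrm I_2^l|\le Ct_l\sqrt N$. Finally, $|\Xi(x,y)-\Xi(x,y')|\le C|y-y'|(|y|+|y'|)$ and $\|\Theta_n-\Theta_n^l\|\le Ct_lN^{-1/4}+C_lN^{-1/2}$, so $\E|\mathrm I_3-\mathrm I_3^l|\le(Ct_l+o(1))\sqrt N$. Therefore
\begin{equation}\label{trunc}
\lim_{l\to\infty}\limsup_{N\to\infty}\E\big[1\wedge N^{-1/2}|\Gamma_N-\Delta_N^l|\big]=0.
\end{equation}
The expected number of $n\in[1,N]$ for which $[n-l,n+l]$ contains two modified sites is bounded in $N$. Hence
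\[
\Delta_N^l=\sum_{s=1}^N\sum_{|j|\le l}\big[K(X_{s+j}+a_j\theta_s)-K(X_{s+j})\big]+O_{\P}(1).
\]
Given $\mathcal F$, the terms indexed by $s$ are independent, with total variance $O(\sqrt N)$. Their conditional means have the form $w_sU^sG$, where $G$ is bounded and $\E G=\sum_{|j|\le l}\E[h(\eps_0)K(X_j)]$. Put $\eta_j(x)=1-\E K(X_j-a_j\eps_0+a_jx)$ and $\bar w=\int_0^1w>0$. The ergodic theorem gives
\begin{equation}\label{drift}
N^{-1/2}\Delta_N^l\overset{\P}{\longrightarrow}-\bar w\sum_{|j|\le l}\int h\eta_j\,d\nu .
\end{equation}

\noindent
{\bf Step 4} Take expectations in \eqref{tay1}, applied to $K_*(\cdot+a_jx-b_j)$. This gives
\[
\eta_j(x)=1-(K_*)_\infty(a_jx-b_j)+O(\psi_j)
\]
uniformly in $x$ and $j$. Since $b_j^2\le\psi_j$, the series $\eta=\sum_j\eta_j$ converges uniformly on compact sets, and $\eta\ge cQ_0-C$ for some $c>0$. By \eqref{trunc} and \eqref{drift}, $\Gamma_N/\sqrt N\to-\bar w\int h\eta\,d\nu$ in probability. Now \eqref{key} yields
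\[
\Big|\int h\eta\,d\nu\Big|\le M_1:=(M_0+1)/\bar w\qquad\text{for every $h$ as in Step 1.}
\]
Let $\bar\eta_R$ be the $\nu$-average of $\eta$ over $[-R,R]$. Taking $h$ proportional to $(\eta-\bar\eta_R)1_{[-R,R]}$, we find $\int_{[-R,R]}(\eta-\bar\eta_R)^2d\nu\le M_1^2$. Letting $R\to\infty$ gives $\iint(\eta(x)-\eta(y))^2\nu(dx)\nu(dy)\le2M_1^2$. Thus $\eta\in L^2(\nu)$, and hence $Q_0\in L^2(\nu)$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm3}}:
If (C1) and (C2) hold, then Proposition~\ref{inS} gives
\begin{equation}\label{red}
K(X_0)-\E K(X_0)-K_\infty'(0)Y_0\in\cS
\end{equation}
for every admissible $K$. Sufficiency follows from Lemma~\ref{joint}.

Conversely, suppose that $S_N(K_*)/\sqrt N$ and $S_N(K_*')/\sqrt N$ are tight. Proposition~\ref{nec} gives (C1). Suppose that (C2) fails, and let $V_N=N\sum_{|n|<N}r(n)^2$, so that $V_N/N\to\infty$. As $r(n)\to0$, Theorem~\ref{thm1} with $m=3$ gives
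\[
\Big\|S_N(K_*)+\frac{u_0^2}3\sum_{n=1}^NY_n^{(2)}\Big\|^2=o(V_N).
\]
So $V_N^{-1/2}\sum_{n=1}^NY_n^{(2)}\to0$ in probability. By Proposition~\ref{inv} and Lemma~\ref{diag}, $V_N^{-1/2}\sum_{n=1}^N\wick{\tilde Y_n^2}\to0$ in probability. In a fixed Wiener chaos this implies convergence in $L^2$. That is impossible, because
\[
4\Big\|\sum_{n=1}^N\wick{\tilde Y_n^2}\Big\|^2\ge\Big\|\sum_{n=1}^{2N}\wick{\tilde Y_n^2}\Big\|^2=2\sum_{n,n'=1}^{2N}r(n-n')^2\ge2V_N .
\]
Hence (C2) holds. Finally, apply \eqref{red} and Lemma~\ref{joint} to $K=K_*'$, for which $K_\infty'(0)\ne0$. This gives (C3), in either version of the theorem. \qed

\section{Proof of Theorem \ref{thm4}}\label{S:4}

{\bf Step 1} Assume \eqref{new}. Then (C1) holds and $\E(\sum_j|\tau_j(\eps)|)^2<\infty$. So $r\in\ell^1$, and $Y_0\in\cS$ by \eqref{add}. By \eqref{red}, $K(X_0)-\E K(X_0)$ lies in $\cS$, and therefore has the Brownian property.

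\smallskip
\noindent
{\bf Step 2} Assume (a), and suppose that $S_N(K)/\sqrt N$ is tight for all smooth bounded $K$. By Theorem~\ref{thm3}, $N^{-1/2}\sum_{n=1}^NY_n$ is tight. Let $(\eps_s')$ be an independent copy of $(\eps_s)$, and put
\[
\beta_{N,s}=N^{-1/2}\sum_{n=1}^N\big[\tau(a_{n-s}\eps_s)-\tau(a_{n-s}\eps_s')\big].
\]
These variables are independent and symmetric, and their sums over $s$ are tight. The standard truncation inequality for characteristic functions gives $\sum_s\E[1\wedge\beta_{N,s}^2]\le C$. Since $a_j\ge0$, all the terms of $\beta_{N,s}$ have the same sign. For $l<s\le N-l$ we thus have
\[
|\beta_{N,s}|\ge N^{-1/2}\sum_{|j|\le l}|\tau(a_j\eps_s)-\tau(a_j\eps_s')|.
\]
Letting first $N$ and then $l$ tend to infinity, we obtain $\E(\sum_j|\tau(a_j\eps_0)-\tau(a_j\eps_0')|)^2\le C$. In particular the series is finite for two distinct values of $\eps_0$ and $\eps_0'$, which forces $\sum_ja_j<\infty$. By Fubini's theorem there is $y$ with $\E(\sum_j|\tau(a_j\eps)-\tau(a_jy)|)^2<\infty$. As $\sum_j|\tau(a_jy)|<\infty$, condition \eqref{new} follows.

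\smallskip
\noindent
{\bf Step 3} Assume (b), and let $M(x)=\#\{j:|a_jx|>1\}$. Then
\[
M(x)\le Q_0(x)\le\sum_j1\wedge|a_jx|=\int_0^1M(x/t)\,dt,\qquad \E M(\eps/t)^2=\sum_{k\ge1}(2k-1)\P(a_k^*|\eps|>t).
\]
Fix $\alpha'\in(\alpha,2)$. By the Potter bounds \cite[Theorem 1.5.6]{BGT}, $\P(a_k^*|\eps|>t)\le Ct^{-\alpha'}\P(a_k^*|\eps|>1)$ for all $k$ and $0<t\le1$. Minkowski's inequality gives
\[
\Big\|\sum_j1\wedge|a_j\eps|\Big\|\le C\|M(\eps)\|\int_0^1t^{-\alpha'/2}dt .
\]
So \eqref{new}, (C1) and $\sum_kk\,\P(a_k^*|\eps|>1)<\infty$ are equivalent. By Proposition~\ref{nec}, (C1) is necessary for tightness. \qed

\section{Proof of Theorem \ref{thm5}}\label{S:5}

In parts (i) and (ii) we have $\E|\eps|^{4\vee2p}<\infty$. Since $Q_p(x)\le C(x^2+|x|^{2\vee p})$, it follows that $\E Q_p(\eps)^2<\infty$. The inequality $|z-\tau(z)|\le z^2$ and $\E\eps=0$ give $|a_jx-\tau_j(x)|\le a_j^2(x^2+\E\eps^2)$. By \eqref{add},
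\begin{equation}\label{XY}
G:=X_0-Y_0\in\cS .
\end{equation}
For any $F\in L^2$ we have $|\sum_nc_n\E[F\,U^nG]|\le\|F\|\,\|G\|_*\|c\|_{\ell^2}$, so $(\E[F\,U^nG])_n\in\ell^2$. Hence $r-\rho\in\ell^2$.

\smallskip
(i) If $m\ge2$ and $\rho\in\ell^m$, then $r\in\ell^m$, and Theorem~\ref{thm2}(i) applies.

Next let $\rho(n)\sim n^{-D}L(n)$ and $m\ge2$. As $r-\rho\in\ell^m$, we still have $V_N\asymp d_N^2$. The proof of Theorem~\ref{thm2}(ii) therefore reduces the problem to the sums of $\wick{\tilde Y_n^m}$, whose law depends only on $r$. Realize $\tilde Y$ within a stationary Gaussian pair $(\tilde X,\tilde Y)$ that has the covariances of $(X,Y)$, and put $\tilde G=\tilde X_0-\tilde Y_0$. Then $\wick{\tilde X_0^m}-\wick{\tilde Y_0^m}$ is the sum over $0\le k<m$ of the Wick products $F_k=\wick{\tilde G\tilde X_0^k\tilde Y_0^{m-1-k}}$, and
\[
\|\Sigma_cF_k\|^2\le m!\sum_{n,n'}c_nc_{n'}\big(\gamma_G\,\rho^kr^{m-1-k}\big)(n-n')\le C\|G\|_*^2\sum_nc_n^2 .
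\]
The last inequality follows by using independent copies, as in Proposition~\ref{dec}(i). So we may replace $\tilde Y$ by $\tilde X$, to which \cite{DM,Taq} apply.

If $m=1$, Theorem~\ref{thm1} and \eqref{XY} give
\[
\Big\|S_N(K)-K_\infty'(0)\sum_{n=1}^NX_n\Big\|^2\le CN\sum_{|n|<N}\rho(n)^2=o(d_N^2).
\]
The sums $d_N^{-1}\sum_{n=1}^{[Nt]}X_n$ are linear in the innovations, with uniformly negligible weights by \eqref{l2}. Their covariances converge to those of the fractional Brownian motion $Z^{1,D}$. Lindeberg's theorem completes this case.

\smallskip
(ii) By \eqref{l2} and Lindeberg's theorem, $\sum_{n=1}^NX_n$ divided by its standard deviation converges to $N(0,1)$ along every subsequence on which its variance is at least a constant times $N$. So $N^{-1/2}\sum_{n=1}^NX_n$ is asymptotically normal if its variance is bounded, and it is not tight otherwise. If $\rho\in\ell^2$, then Proposition~\ref{inS} and \eqref{XY} give $K(X_0)-\E K(X_0)-K_\infty'(0)X_0\in\cS$. Sufficiency now follows from Lemma~\ref{joint}. Necessity follows from \eqref{XY} and the proof of Theorem~\ref{thm3}, since $K_*$ and $K_*'$ are admissible.

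\smallskip
(iii) Choose powers of two $n_k$ with $\E[\eps^41_{\{\eps^2\le n_k\}}]\ge k\,256^k$. Let $P_k$ be the Rudin--Shapiro polynomial with $n_k$ coefficients, all equal to $\pm1$. It satisfies $|P_k|\le\sqrt{2n_k}$ on the unit circle. Define the coefficients $a_j$ by
\[
\hat a(z)=\sum_{j\ge0}a_jz^j:=1+\sum_{k\ge1}4^{-k}n_k^{-1/2}z^{1+n_1+\dots+n_{k-1}}P_k(z).
\]
The series over $k$ converges uniformly on the circle, and $|\hat a-1|\le\sqrt2/3$ there. So the spectral density of $X$ is continuous and strictly positive. Since $w$ is a characteristic function, $\mu_N\le\sup|\hat a|<\infty$. The $k$-th block of coefficients shows that $Q_0(x)\ge16^{-k}x^2$ when $x^2\le n_k$. Hence $\E Q_0(\eps)^2\ge k$ for every $k$. By Proposition~\ref{nec}(ii), $S_N(K_*)/\sqrt N$ is not tight, and $K_*$ has rank two. \qed

\end{document}
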